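# A short proof of the critical constant for the k-nearest neighbour model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balister, Bollobás, Sarkar and Walters proved that connectivity of the $k$-nearest neighbour graph of a Poisson process in a square of area $n$ has a threshold of the form $k=c_*\log n$. We give a short, self-contained proof. We define $c_*$ as a supremum over finite integer arrays, so no large-deviation limit has to be shown to exist. A pigeonhole argument replaces the uniqueness of the giant component, and a reflection replaces the separate treatment of sides and corners.

## 1. Introduction

Let $\mathcal P$ be a Poisson process of intensity one in $S_n=[0,\sqrt n]^2$. The undirected graph $G_{n,k}$ joins each point of $\mathcal P$ to its $k$ nearest neighbours. We write *whp* for "with probability tending to 1 as $n\to\infty$".

**Theorem.** *There is a constant $c_*\in(0,\infty)$, given by (4) below, such that $G_{n,\lfloor c\log n\rfloor}$ is whp disconnected if $0<c<c_*$ and whp connected if $c>c_*$.*

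### Previous work

Xue and Kumar [7] placed the transition between $0.074\log n$ and $5.1774\log n$. Balister, Bollobás, Sarkar and Walters improved these constants to $0.3043$ and $0.5139$ in [1], and proved the existence of the critical constant in [2]. Walters [6] lowered the upper bound to $0.4125$. He also showed that, near the threshold, whp no small component lies close to the boundary. Falgas-Ravry and Walters [4] showed that the transition has bounded width in $k$, and Falgas-Ravry [3] described the distribution of the small components.

The only earlier proof of the theorem that I know is that of [2]. From [1] it imports the uniqueness of the large component, an estimate for the corners, and the numerical bounds. It introduces four families of local events and compares them by a covering argument. Entropy asymptotics then show that two exponential rates $c_1,c_2$ exist, and tiling arguments give the critical constant $\max\{1/c_1,1/(2c_2)\}$. Walters's theorem can be used to remove the boundary case, at the price of its own geometric estimates.

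### What is new

The contribution is the proof, which makes three simplifications.

1. **No limits or entropy estimates.** We define $c_*$ directly in terms of finite patterns that force disconnection. Superposing independent Poisson processes makes one pattern usable at every larger scale.
2. **No giant component.** Among a bounded number of concentric frames around a place where two components meet, one has no empty cell. That frame encloses a component.
3. **No separate boundary analysis.** After reflection, an obstruction at a side or corner becomes an interior obstruction. This at worst raises its probability to the power 2 or 4, so one union bound covers all cases.

From [2] we keep the idea of counting points in small cells and using thin annuli to absorb the rounding error. The example in Section 2 is a square version of constructions in [7, 1]. The superposition step is the familiar supermultiplicativity argument of large deviation theory.

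No result about nearest neighbour graphs is assumed. Besides the basic properties of Poisson processes, we use the Mecke formula [5, Theorem 4.4]: for measurable $g\ge0$,
$$\mathbb E\sum_{x\ne x'\in\mathcal P}g(x,x',\mathcal P\setminus\{x,x'\})=\iint_{S_n\times S_n}\mathbb E\,g(x,x',\mathcal P)\,dx\,dx'.$$
We also use two tail bounds for a Poisson variable $Z$ of mean $\mu$ and an integer $t\ge1$:
$$\mathbb P(Z\le t)\le 2^t\,\mathbb E\,2^{-Z}=2^te^{-\mu/2},\qquad \mathbb P(Z\ge t)\le\mathbb E\binom Zt\le\Big(\frac{e\mu}{t}\Big)^t.\tag{1}$$

Sections 2–4 contain the whole proof. The appendix is not needed for the theorem. It recovers the formula of [2] and shows that $c_*=1/c_1$.

### Notation

For a locally finite set $Y\subset\mathbb R^2$ and any $z\in\mathbb R^2$, let $r_k^Y(z)$ be the least radius of a closed disc centred at $z$ that contains at least $k+1$ points of $Y$. It is $\infty$ if there is no such disc.

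For distinct $y,y'\in Y$, write $y\to y'$ if $|y-y'|\le r_k^Y(y)$. Forgetting directions gives a graph $G_k(Y)$, which increases with $k$. Almost surely $G_{n,k}=G_k(\mathcal P)$.

The triangle inequality gives $r_k^Y(z)\le r_k^Y(z')+|z-z'|$. In particular,
$$\text{if }y\to y',\text{ then }\ |z-y'|\le r_k^Y(z)\ \text{ for every $z$ on the segment }yy'.\tag{2}$$

## 2. The constant, and disconnection below it

A *cell* is a square $[i,i+1)\times[j,j+1)$ with $i,j\in\mathbb Z$. A *window* is a square block of cells, and a *pattern* is a square array $a$ of non-negative integers. A set *shows $a$ on the window $W$* if it has exactly $a_Q$ points in each cell $Q$ of $W$. A Poisson process of intensity $\lambda$ does so with probability
$$p_\lambda(a)=\prod_Q e^{-\lambda}\frac{\lambda^{a_Q}}{a_Q!}.\tag{3}$$

**Definition.** Let $l\ge1$ be an integer. A pattern $a$ is an *$l$-trap* if, for every integer $m\ge1$ and every finite set $Y$ that shows $ma$ on a window $W$, the graph $G_{ml}(Y)$ has a component contained in $W$. Put
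$$c_*=\sup\Big\{\frac{l}{\log(1/p_\lambda(a))}\ :\ l\ge1,\ \ a\text{ is an $l$-trap},\ \ \lambda>0\Big\}.\tag{4}$$

**Traps exist, so $c_*>0$.** Let $a$ be the $7\times7$ pattern with entry 2 in the central cell and in the border cells, and 0 elsewhere. If $Y$ shows $ma$, then $r_m^Y\le\sqrt2$ throughout the central and border cells. No arrow of $G_m(Y)$ leaves the central cell, since it would have length at least 2. No arrow enters that cell, by (2) applied at a point where the arrow meets a border cell. Hence $a$ is a 1-trap.

**Disconnection for $c<c_*$.** Let $k=\lfloor c\log n\rfloor$. By (4), there are an $l$-trap $a$ and $\lambda>0$ such that $p=p_\lambda(a)$ satisfies
$$\theta:=\frac{c\log(1/p)}{l}<1.$$
Put $m=\lceil k/l\rceil$ and rescale $S_n$ so that $\mathcal P$ has intensity $m\lambda$. This does not change the graph. The square now contains $\Omega(n/\log n)$ disjoint windows of the size of $a$.

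The process is a union of $m$ independent processes of intensity $\lambda$. If each of them shows $a$ on a window, their union shows $ma$. So the windows show $ma$ independently, each with probability at least $p^m\ge p\,n^{-\theta}$. Since $n^{1-\theta}/\log n\to\infty$, whp at least two of them do. Then $G_{n,ml}$ is disconnected, and so is its spanning subgraph $G_{n,k}$. ∎

**The constant is finite.** Tile $S_n$ by equal squares of area between $2\log n$ and $3\log n$. Each is empty with probability at most $n^{-2}$. By (1), each has more than $20\log n$ points with probability at most $n^{-2}$. So whp neither happens for any square.

Points in the same or side-adjacent squares are at most $\sqrt5$ side lengths apart. A disc of that radius meets at most 49 squares, and so contains at most $980\log n$ points. For $c=1000$ all such pairs are therefore joined, and the graph is whp connected. By the disconnection result, $c_*\le1000$.

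## 3. A separation with slack contains a trap

This section is deterministic.

**Lemma 1.** *Let $l,q\ge1$ and $T\ge2$ be integers, and put $L=6(q+1)T$. Let $X\subset\mathbb R^2$ be locally finite and coloured red and blue, with both colours used. Suppose that*

*(a) $r_l^X(z)\le T$ for every $z\in\mathbb R^2$;*

*(b) $|x-x'|>r_l^X(x)+6$ whenever $x,x'\in X$ have different colours.*

*Then on some $L\times L$ window, $X$ shows either a pattern with at least $q$ zeros or an $l$-trap.*

**Proof.** *Step 1: a frame of one colour.* Consider the set of points within distance $T$ of a red point, and the corresponding set for blue. Both are closed and non-empty, and by (a) they cover the plane. Hence they intersect. After an integer translation, we may assume that they intersect in $[0,1)^2$.

Write $\Lambda_t=[-t,t)^2$. Both colours occur in $\Lambda_{3T}$. Let $a$ be the pattern that $X$ shows on $W=\Lambda_{L/2}$, and suppose that it has fewer than $q$ zeros. Then one of the $q$ disjoint frames
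$$\Lambda_{t+3T}\setminus\Lambda_t,\qquad t=3T,\,6T,\,\dots,\,3qT,$$
has no empty cell. Fix this $t$. By (b), points in the same or side-adjacent cells have the same colour. So all points in this frame have one colour, say blue.

We show that $a$ is an $l$-trap. Let $Y$ be a finite set showing $ma$ on $W$. Choose an $m$-to-one map $\pi$ from $Y\cap W$ onto $X\cap W$ that keeps each point in its cell. It moves points by at most $\sqrt2$. The set
$$C=\{y\in Y\cap\Lambda_t:\ \pi(y)\text{ is red}\}$$
is non-empty, so it suffices to show that it is a union of components of $G_{ml}(Y)$. Suppose instead that $y\to y'$, with exactly one of $y,y'$ in $C$.

*Step 2: this edge is short.* Let $z\in\Lambda_{t+2T}$. By (a), the disc of radius $r_l^X(z)$ about $z$ lies in $W$. The points of $X$ in this disc have at least $m(l+1)\ge ml+1$ preimages under $\pi$. Therefore
$$r_{ml}^Y(z)\le r_l^X(z)+\sqrt2<2T\qquad(z\in\Lambda_{t+2T}).\tag{5}$$
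Suppose that $|y-y'|\ge2T$. Then $y\notin C$ by (5), so $y'\in C$. At the point $z$ of the segment $yy'$ with $|z-y'|=2T$, statements (2) and (5) contradict each other. Hence $|y-y'|<2T$, and both ends lie in $\Lambda_{t+2T}$.

*Step 3: a short edge contradicts (b).* Put $x=\pi(y)$ and $x'=\pi(y')$. The end in $C$ has a red image. The other end lies either in $\Lambda_t\setminus C$ or in the frame, so it has a blue image. But (5) gives
$$|x-x'|\le|y-y'|+2\sqrt2\le r_l^X(y)+3\sqrt2\le r_l^X(x)+4\sqrt2.$$
Since $4\sqrt2<6$, this contradicts (b). ∎

## 4. Connectivity above the constant

The slack required in (b) comes from lowering $k$ slightly.

**Lemma 2.** *Fix $0<b<c$, and let $k=\lfloor c\log n\rfloor$ and $l=\lceil b\log n\rceil$. There are a constant $\eta>0$ and an integer $T\ge2$ with the following property. If $\frac12\eta\sqrt{\log n}\le s\le\eta\sqrt{\log n}$, then whp*

*(i) $r_k^{\mathcal P}(z)\le Ts$ for every $z\in S_n$;*

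*(ii) $r_k^{\mathcal P}(x)\ge r_l^{\mathcal P}(x)+6s$ for every $x\in\mathcal P$.*

**Proof.** Fix $K\ge2c+4$ and $0<\delta<c-b$. Tile $S_n$ by equal squares of area between $K\log n$ and $2K\log n$. By (1), each contains at most $k$ points with probability at most $2^kn^{-K/2}\le n^{-2}$. So whp every square contains at least $k+1$ points, and then
$$r_k^{\mathcal P}(z)\le R:=2\sqrt{K\log n}\qquad(z\in S_n).$$

Suppose that this holds but (ii) fails at $x$. Let $x'$ be the $l$th nearest neighbour of $x$. Then $|x-x'|\le R$ and, since almost surely there are no ties, the annulus
$$\{z:\ |x-x'|<|z-x|\le|x-x'|+6s\}$$
contains at least $k-l$ points. For large $n$ we have $k-l\ge\delta\log n$.

For $\eta\le1$, this annulus has area at most $\pi(12Rs+36s^2)\le K'\eta\log n$, where $K'$ depends only on $K$. Choose $\eta\le 1$ with $eK'\eta/\delta\le e^{-3/\delta}$. By (1), a fixed such annulus contains at least $k-l$ points with probability at most $n^{-3}$. By the Mecke formula, the expected number of offending pairs $(x,x')$ is at most $n^2\cdot n^{-3}$. This proves (ii), and (i) follows with $T=\lceil4\sqrt K/\eta\rceil$. ∎

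**Connectivity for $c>c_*$.** Fix $b\in(c_*,c)$ and put $\beta=b/c_*>1$. Take $k,l,\eta,T$ from Lemma 2, and set
$$q=\lceil4\beta/\eta^2\rceil,\qquad L=6(q+1)T.$$
For large $n$, choose $s$ as in that lemma so that $h=\sqrt n/s$ is an integer. Rescale by $1/s$. Now $\mathcal P$ has intensity $\lambda=s^2$ in $S=[0,h]^2$, and whp (i) and (ii) hold with $s$ replaced by 1.

Call an $L\times L$ pattern $a$ *rare* if $p_\lambda(a)\le n^{-\beta}$. Both kinds of pattern in Lemma 1 are rare:

- a pattern with at least $q$ zeros has $p_\lambda(a)\le e^{-q\lambda}\le n^{-\beta}$;
- an $l$-trap has $p_\lambda(a)\le e^{-l/c_*}\le n^{-\beta}$, by (4).

*Reflection.* Reflect $\mathcal P$ repeatedly in the sides of $S$ to obtain a periodic set $X$. Formally, $X=\varphi^{-1}(\mathcal P)$, where
$$\varphi(u,v)=\big(\operatorname{dist}(u,2h\mathbb Z),\ \operatorname{dist}(v,2h\mathbb Z)\big).$$
The map $\varphi$ does not increase distances. It maps each reflected copy of $S$ isometrically onto $S$, so $r_l^X(z)\le r_l^{\mathcal P}(\varphi(z))$ for every $z\in\mathbb R^2$.

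Suppose that (i) and (ii) hold and that $G_{n,k}$ is disconnected. Colour one component red and the rest blue, and give each $x\in X$ the colour of $\varphi(x)$. Condition (a) of Lemma 1 follows from (i). Condition (b) holds because, for $x,x'$ of different colours,
$$|x-x'|\ge|\varphi(x)-\varphi(x')|>r_k^{\mathcal P}(\varphi(x))\ge r_l^{\mathcal P}(\varphi(x))+6\ge r_l^X(x)+6.$$
So $X$ shows a rare pattern on some $L\times L$ window. Its entries are at most $k$, since $k+1$ points in one cell would violate (ii). It remains to show that whp no such pattern appears.

*The union bound.* There are at most $(k+1)^{L^2}=n^{o(1)}$ such patterns. Call the lines $u\in h\mathbb Z$ and $v\in h\mathbb Z$ *mirrors*. For large $n$, the interior of an $L\times L$ window $W$ meets $j\in\{0,1,2\}$ mirrors. Up to the periods of $X$, there are $O(h^{2-j})=O(n^{1-j/2})$ windows with a given $j$.

At most $2^j$ cells of such a window fold onto any one cell of $S$. (Cell boundaries almost surely contain no points.) The probability that $X$ shows $a$ on $W$ is either zero or the product (3) with just one factor kept for each image cell. Each kept factor is at most 1 and represents at most $2^j$ equal factors of (3). Hence, for rare $a$,
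$$\mathbb P(X\text{ shows }a\text{ on }W)\le p_\lambda(a)^{1/2^j}\le n^{-\beta/2^j}.$$
Summing over patterns and windows gives
$$\mathbb P(G_{n,k}\text{ is disconnected})\le o(1)+n^{o(1)}\big(n^{1-\beta}+n^{(1-\beta)/2}+n^{-\beta/4}\big).$$
This tends to zero because $\beta>1$. The theorem is proved. ∎

## Appendix. Recovering the formula of [2]

Fix a large constant $M$, and let
$$U_k=\big[-\tfrac12M\sqrt k,\tfrac12M\sqrt k\big]^2,\qquad V_k=\big[0,M\sqrt k\big]\times\big[-\tfrac12M\sqrt k,\tfrac12M\sqrt k\big].$$
Let $A_k$ be the event that the $k$-nearest neighbour graph of a unit Poisson process in $U_k$ has a component inside $\frac12U_k$. Define $B_k$ in the same way using $V_k$. Put
$$f_1(k)=-\tfrac1k\log\mathbb P(A_k),\qquad f_2(k)=-\tfrac1k\log\mathbb P(B_k).$$
The constant in [2] is $\max\{1/c_1,1/(2c_2)\}$, where $c_1=\lim f_1$ and $c_2=\lim\min\{f_1,f_2\}$.

**Proposition.** *For every sufficiently large $M$, we have $f_1(k)\to1/c_*$ and $\liminf f_2(k)\ge1/(2c_*)$.*

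Thus $\max\{1/c_1,1/(2c_2)\}=1/c_1=c_*$. This holds with $c_2$ any limit point of $\min\{f_1,f_2\}$, so convergence of that sequence is not needed and we do not reprove it.

**Proof.** Let $c\in(c_*/2,2c_*)$ and $n=\lceil e^{k/c}\rceil$, so that $k=\lfloor c\log n\rfloor$ for large $k$. The proof of Lemma 2, with $b=\delta=c_*/4$ and $K=4c_*+4$, gives $\eta$ and $T$ independent of $c$. Choose $s$ as in Section 4, and put $q=\lceil8/\eta^2\rceil$ and $L=6(q+1)T$. Take any $M\ge4L\eta/\sqrt{c_*}$. For large $k$ we have $\log n\le4k/c_*$, and so $M\sqrt k\ge2Ls$.

*Suppose $c>c_*$.* Place $\Omega(n/k)$ disjoint translates of $U_k$ in $S_n$. By (i), whp every edge of $G_{n,k}$ has length at most $Ts<M\sqrt k/4$. Also, adding points never creates an edge between old points. So whp each translate in which $A_k$ occurs contains a component of $G_{n,k}$.

By the theorem, whp at most one of these independent events occurs. Hence $(n/k)\,\mathbb P(A_k)=O(1)$. Using translates of $V_k$ along the left side of $S_n$ gives $\sqrt{n/k}\;\mathbb P(B_k)=O(1)$ in the same way. Therefore $\liminf f_1\ge1/c$ and $\liminf f_2\ge1/(2c)$.

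*Suppose $c<c_*$.* Let $S'$ be the square concentric with $S_n$ and of half its side. The argument of Section 2, using only windows in $S'$, shows that whp $G_{n,k}$ has two components inside $S'$. Colour one of them red and all other vertices blue, and rescale everything by $1/s$. Whp (i) and (ii) hold. Also whp no $L\times L$ window in $S$ has $q$ empty cells, since the probability of such a window is $O(ne^{-qs^2})=O(1/n)$.

As $S'$ is connected, some point of $S'$ is within distance $T$ of both colours. Apply Step 1 of Lemma 1 there. It gives a frame $\Lambda_{t+3T}\setminus\Lambda_t$ of one colour, and the set $C$ of points of the other colour in $\Lambda_t$ is non-empty. Let $U\subset S$ be the copy of $U_k$ centred at the same grid point, and put $Y=\mathcal P\cap U$. The central half-square of $U$ contains $\Lambda_{L/2}$.

For $z\in\Lambda_{t+2T}$ we have $r_k^Y(z)=r_k^{\mathcal P}(z)\le T$. As in Step 2, an edge of $G_k(Y)$ with exactly one end in $C$ must have both ends in $\Lambda_{t+2T}$. It would then be a red–blue edge of $G_{n,k}$, which is impossible. So $A_k$ occurs in $U$. There are at most $n$ possible centres for $U$, so $n\,\mathbb P(A_k)\ge1-o(1)$. Therefore $\limsup f_1\le1/c$.

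Letting $c\to c_*$ from each side completes the proof. ∎
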